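\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Stationary finite time stabilization of the heat equation]{Global finite time stabilization of the heat equation by stationary feedback laws of optimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiang stabilized the internally controlled heat equation in finite time, in any dimension, by time-periodic feedback laws adapted to a given ball of initial states. We prove that one continuous time-independent feedback law brings all initial states to rest in any prescribed time. A first such law is explicit and applies to every control set of positive measure. For open control sets we then find the exact size that the feedback must have near the origin. Given a nondecreasing function $m$, stabilization is possible with $\|F(y)\|\le C\|y\|\,m(|\log\|y\||)$ if and only if $\int^\infty ds/(\sqrt s\,m(s))<\infty$.
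\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary, and let $\omega\subset\Omega$. We consider the controlled heat equation
\begin{equation}\label{heat}
y_t=\Delta y+1_\omega f\ \text{ in }\Omega,\qquad y=0\ \text{ on }\partial\Omega .
\end{equation}

\subsection{Time-varying and stationary feedback laws}
By the theorems of Lebeau--Robbiano \cite{LR} and Fursikov--Imanuvilov \cite{FI}, system \eqref{heat} is null controllable in any time. Reaching zero with a stable closed loop is a more recent achievement. Coron--Nguyen \cite{CN} did it in dimension one by backstepping. Xiang \cite{X} treated all dimensions with a Lyapunov function built on the spectral inequality. For each $T>0$ and each ball of $L^2(\Omega)$, he constructed a $T$-periodic feedback law, bounded by $C\|y\|+2\|y\|^{1/2}$, under which the origin is uniformly stable and solutions starting in that ball vanish after time $2T$.

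This approach has since been extended to the Navier--Stokes equations \cite{XNS} and to boundary control of the Allen--Cahn equation \cite{XXZ2}. The underlying quantitative rapid stabilization is now available for non-self-adjoint parabolic equations \cite{XXZ1} and through Fredholm backstepping \cite{GHMXZ}. In all these works, zero is reached by switching between linear laws at prescribed times, so the controller needs a clock.

Less is known without a clock. Polyakov--Coron--Rosier \cite{PCR1} steer the one dimensional boundary controlled equation to zero by state-dependent switching between backstepping laws. The designs of \cite{PCR2,PO} rest on a dilation symmetry. Those of \cite{LRC} are set-valued and cancel the directly actuated part of the state. To our knowledge, no continuous stationary law was known to stabilize \eqref{heat} in finite time for a general control region, and the least possible size of such a law had not been determined. We answer both questions.

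\subsection{The main results}
Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2=L^2(\Omega;\R)$. A \emph{stationary feedback law} is a map $F:L^2\to L^2$. We call it \emph{regular} if $F(0)=0$ and $F$ is continuous, bounded on bounded sets, and locally Lipschitz on $L^2\setminus\{0\}$. We say that $F$ \emph{stabilizes \eqref{heat} globally in time $T$} if the closed-loop system
\begin{equation}\label{loop}
y_t=\Delta y+1_\omega F(y),\qquad y|_{\partial\Omega}=0,\qquad y(0)=y_0,
\end{equation}
has a unique solution $\Phi(t;y_0)$, $t\ge0$, for every $y_0\in L^2$, and
\begin{itemize}
\item[(i)] ($T$ stabilization) $\Phi(t;y_0)=0$ for all $t\ge T$ and all $y_0\in L^2$;
\item[(ii)] (Uniform stability) $\sup_{t\ge0}\|\Phi(t;y_0)\|\to0$ as $\|y_0\|\to0$.
\end{itemize}

\begin{theorem}[Global stabilization by an explicit stationary law]\label{thm1}
Let $\omega$ be measurable with positive measure, and let $\eps\in(0,1)$. There is $C>0$ with the following property. For every $T\in(0,1]$, the regular feedback law given by \eqref{defV}--\eqref{defF} stabilizes \eqref{heat} globally in time $T$, and
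\[
\|F(y_0)\|+\sup_{t\ge0}\|\Phi(t;y_0)\|\le e^{C/T}\big(\|y_0\|^{1-\eps}+\|y_0\|^{1+\eps}\big),\qquad\forall\,y_0\in L^2 .
\]
\end{theorem}

By backward uniqueness, the gain $\|F(y)\|/\|y\|$ cannot stay bounded as $y\to0$. Our main result says exactly how fast it has to grow.

\begin{theorem}[Optimal growth of the feedback]\label{thm2}
Let $\omega$ be open and nonempty, and let $m:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing. The following are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\int_1^\infty\frac{ds}{\sqrt s\,m(s)}<\infty$.
\item[(b)] For every $T>0$ there are $C_T>0$ and a regular feedback law $F$ that stabilizes \eqref{heat} globally in time $T$ and satisfies, for all $y_0\ne0$,
\[
\|F(y_0)\|\le C_T\|y_0\|\,m\big(\big|\log\|y_0\|\big|\big),\qquad \sup_{t\ge0}\|\Phi(t;y_0)\|\le C_T\|y_0\| .
\]
\item[(c)] There are $T,C>0$ and one trajectory $(y,f)$ of \eqref{heat}, with $f\in L^2(0,T;L^2)$, such that $y(0)\neq0$, $y(T)=0$, and
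\[
\|f(t)\|\le C\|y(t)\|\,m\big(\big|\log\|y(t)\|\big|\big)\quad\text{for a.e. $t$ with }y(t)\ne0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $m(s)=(1+s)^\alpha$, condition (a) reads $\alpha>1/2$. For $m(s)=(1+s)^{1/2}\log^\beta(e+s)$ it reads $\beta>1$. In finite dimension, reaching zero requires the stronger condition $\int^\infty ds/m(s)<\infty$. Thus the heat equation can be stabilized in finite time by a law too weak to bring any nonzero state of a finite dimensional linear system to rest. By (c), neither time dependence, nor discontinuity, nor control on all of $\Omega$ lowers the threshold.
\end{remark}

Theorem \ref{thm1} combines a smooth version of Xiang's Lyapunov functions with an implicit choice of the decay rate. The latter idea is Korobov's controllability function method \cite{Ko}; see also \cite{PCR2}. The implication (c)$\Rightarrow$(a) uses the classical Dirichlet quotient argument \cite{AN,BT}. Backward uniqueness for mildly nonlinear equations was studied by related methods by Kukavica \cite{Ku}.

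The main work is (a)$\Rightarrow$(b). A gain $m$ can raise the frequency of a wave packet supported in $\omega$ at speed about $m^2$, and dissipation then does the rest. Transfer to high modes as a source of super-exponential decay appears in the abstract counterexamples of Eden--Zelik--Kalantarov \cite{EZK}. Here the forcing is confined to $\omega$, and it must capture \emph{every} state while depending continuously on it. Our feedback first drives the direction of the state down to one fixed low frequency packet. It then carries this direction up to infinite frequency inside a thin tube around a curve of packets.

We do not estimate $C_T$ in Theorem \ref{thm2}, and we do not know the threshold for control sets with empty interior. The optimality concerns small states; for large ones see Remark \ref{infinity}.

Section \ref{s2} contains the linear estimates, and Section \ref{s3} proves Theorem \ref{thm1}. Sections \ref{s4} and \ref{s5} prove (c)$\Rightarrow$(a) and (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is immediate.

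\medskip
\noindent\textbf{Notation.} A dot denotes a time derivative. We fix $g\in C^\infty(\R;[0,1])$ with $g=1$ on $[-1,1]$, $g=0$ outside $(-2,2)$ and $|g'|\le2$. We also set $\eta(x)=\max\{0,\min\{1,1-x\}\}$. The constant $a$ and the operators $Q_\lambda$ of Section \ref{s22} are used throughout.

\section{Rapid stabilization}\label{s2}
\subsection{Well-posedness}\label{s21}
For $y_0\in L^2$ and $f\in L^2(0,T;L^2)$, equation \eqref{heat} has a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$. Away from $t=0$, this solution is $H^1$ in time with values in $L^2$, square integrable with values in $H^2$, and continuous with values in $H^1_0$. Hence locally Lipschitz functions of $y(t)$ are locally absolutely continuous for $t>0$. Differential inequalities below hold almost everywhere.

Let $F$ be regular and $y_0\ne0$. By contraction, \eqref{loop} has a unique maximal solution with values in $L^2\setminus\{0\}$, defined on an interval $[0,t_*)$. Suppose that $t_*<\infty$ and that $y$ is bounded. Then $F(y)$ is bounded, so $y$ has a limit at $t_*$, and by maximality this limit is $0$. To obtain well-posedness and (i), it is therefore enough to show that $y$ is bounded, that $t_*\le T$, and that no solution leaves the origin.

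\subsection{Spectral estimates and Lyapunov functions}\label{s22}
Let $(e_j)$ be an orthonormal basis of Dirichlet eigenfunctions, with $-\Delta e_j=\tau_je_j$. Let $P_\lambda$ be the orthogonal projection on the span of the $e_j$ with $\tau_j\le\lambda$. If $\omega$ has positive measure, there is $C_1\ge1$ such that
\begin{equation}\label{spec}
\|P_\lambda y\|^2\le C_1e^{C_1\sqrt\lambda}\,\|1_\omega P_\lambda y\|^2,\qquad\forall\,\lambda>0,\ \forall\,y\in L^2 .
\end{equation}
See \cite{LR,LZ} for open sets and \cite{AEWZ} for measurable sets. Fix $a\ge1$ such that $2C_1e^{C_1\sqrt{2\lambda}}\le e^{a\sqrt\lambda}$ for all $\lambda\ge1$, and define
\[
Q_\lambda e_j=\exp\big(a\sqrt\lambda\,g(\tau_j/\lambda)\big)\,e_j,\qquad\lambda\ge1 .
\]
The operator $Q_\lambda-I$ has finite rank and depends smoothly on $\lambda$.

\begin{lemma}\label{lemQ}
For $\lambda\ge1$ we have $I\le Q_\lambda\le e^{a\sqrt\lambda}I$, and for $z\in H_0^1$,
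\begin{gather}
|(\partial_\lambda Q_\lambda z,z)|\le5a\lambda^{-1/2}(Q_\lambda z,z),\label{Q1}\\
(\nabla Q_\lambda z,\nabla z)+\lambda\|1_\omega Q_\lambda z\|^2\ge\lambda(Q_\lambda z,z).\label{Q2}
\end{gather}
\end{lemma}
\begin{proof}
Estimate \eqref{Q1} follows from $|g(x)/2-xg'(x)|\le5$. For \eqref{Q2}, put $\xi=Q_\lambda z$. Separating the ranges $\tau_j\le\lambda$, $\lambda<\tau_j\le2\lambda$ and $\tau_j>2\lambda$, we get
\[
(\nabla Q_\lambda z,\nabla z)-\lambda(Q_\lambda z,z)\ge-\lambda e^{-a\sqrt\lambda}\|P_{2\lambda}\xi\|^2+\lambda\|\xi-P_{2\lambda}\xi\|^2 .
\]
By \eqref{spec}, $\|P_{2\lambda}\xi\|^2\le e^{a\sqrt\lambda}\big(\|1_\omega\xi\|^2+\|\xi-P_{2\lambda}\xi\|^2\big)$. This gives \eqref{Q2}.
\end{proof}

\section{Finite time stabilization by an explicit stationary law}\label{s3}
\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Control design.} Let $K=20(a+1)/\eps$ and $\lambda_0=(3K/T)^2$. For $y\ne0$, define $V=V(y)\in\R$ by
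\begin{equation}\label{defV}
\log\,(Q_{\lambda_0+V^2}\,y,y)=KV ,
\end{equation}
and set
\begin{equation}\label{defF}
F(y)=-\lambda\,Q_\lambda y\quad\text{with }\lambda=\lambda_0+V(y)^2,\qquad F(0)=0 .
\end{equation}

\emph{Step 1. The law is regular.} By \eqref{Q1}, the $V$-derivative of the left side of \eqref{defV} is at most $10a\le K/2$ in absolute value. So \eqref{defV} has a unique solution, which is smooth in $y\neq0$. Moreover,
\begin{equation}\label{Vy}
2\log\|y\|\le KV\le2\log\|y\|+a\sqrt\lambda,\qquad\sqrt\lambda\le\sqrt{\lambda_0}+|V| .
\end{equation}
Hence $(K-a)|V|\le2\big|\log\|y\|\big|+a\sqrt{\lambda_0}$, and therefore
\begin{equation}\label{gain1}
\lambda e^{a\sqrt\lambda}\le e^{(a+1)\sqrt\lambda}\le e^{2(a+1)\sqrt{\lambda_0}}\max\{\|y\|^{\eps},\|y\|^{-\eps}\}.
\end{equation}
This proves the stated bound on $F$, and shows that $F$ is regular.

\emph{Step 2. Decay.} Differentiate \eqref{defV} along a nonvanishing solution. By \eqref{Q2}, the variation of $y$ contributes at most $-2\lambda$ to the left side. Thus
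\[
\dot V\le-\frac4{3K}\,(\lambda_0+V^2).
\]
Such an inequality can hold only on an interval of length at most $3\pi K/(4\sqrt{\lambda_0})<T$, so $t_*<T$. Since $V$ decreases, \eqref{Vy} gives $\|y(t)\|\le e^{a\sqrt{\lambda}/2}\|y_0\|$, where $\lambda$ is evaluated at $y_0$. With \eqref{gain1}, this is the stated bound on $\Phi$. Finally, $V(y)\to-\infty$ as $y\to0$ by \eqref{Vy}, so no solution leaves the origin.
\end{proof}

\section{A lower bound on the gain}\label{s4}
The substitution $s=x^2$ shows that (a) is equivalent to $\int_0^\infty dx/m(x^2)<\infty$.

\begin{proof}[Proof of Theorem \ref{thm2}, (c)$\Rightarrow$(a)]
Let $t_*$ be the first zero of $y$. Choose $t_0\in(0,t_*)$ such that $\|y\|<1$ on $[t_0,t_*)$. On this interval put
\[
s=-\log\|y\|,\qquad\Lambda=\|\nabla y\|^2/\|y\|^2,\qquad\varphi=\|f\|/\|y\| .
\]
Then
\begin{equation}\label{quot}
\dot s\le\Lambda+\varphi,\qquad
\dot\Lambda=-2\,\frac{\|\Delta y+\Lambda y\|^2+(\Delta y+\Lambda y,1_\omega f)}{\|y\|^2}\le\frac{\varphi^2}2 .
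\end{equation}
We may assume $C\ge1$. The function $\bar\varphi(t)=Cm(\max_{[t_0,t]}s)$ is nondecreasing and dominates both $1$ and $\varphi$. Let $X(t)=X_0+\int_{t_0}^t\bar\varphi$, where $X_0\ge\Lambda(t_0)+1$ and $X_0^2\ge2s(t_0)$. By \eqref{quot},
\[
\dot s\le\Lambda(t_0)+\bar\varphi\int_{t_0}^t\bar\varphi+\bar\varphi\le X\dot X .
\]
Hence $s\le X^2$. It follows that $\dot X\le Cm(X^2)$, and that $X\to\infty$ as $t\to t_*$. Therefore $\int_{X_0}^\infty dx/m(x^2)\le C(t_*-t_0)$.
\end{proof}

\begin{remark}\label{infinity}
The exponent $1/2$ cannot be lowered for large states either. Suppose that $\|F(y)\|\le C\|y\|(\log\|y\|)^\alpha$ for $\|y\|\ge2$, with $0\le\alpha<1/2$, and take $y_0=e^Re_1$ with $R$ large. As long as $t\le T$ and $\|y\|\ge2$, the energy estimate gives $\log\|y\|\le2R$. Then \eqref{quot} gives $\log\|y(t)\|\ge R-C_TR^{2\alpha}$, so $y(T)\ne0$. We do not determine the exact borderline at infinity.
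\end{remark}

\section{Finite time stabilization with optimal growth}\label{s5}
From now on $\omega$ is open and (a) holds. It is convenient to make the diffusion small instead of the time. In this section, $c$ and $C$ denote positive constants that depend only on $\Omega$, $\omega$ and $m$, while $C_\nu$ may also depend on $\nu$.

\begin{proposition}\label{prop}
There are $T_*,\nu_0>0$ with the following property. For every $\nu\in(0,\nu_0]$ there is a regular law $F=1_\omega F$, with $\|F(y)\|\le C_\nu\|y\|\,m(|\log\|y\||)$, such that all solutions of
\begin{equation}\label{nuloop}
y_t=\nu\Delta y+F(y),\qquad y|_{\partial\Omega}=0,
\end{equation}
satisfy $\|y(t)\|\le C_\nu\|y(0)\|$ and vanish for $t\ge T_*$.
\end{proposition}

This implies (b). Indeed, $t\mapsto y(t/\nu)$ solves \eqref{loop} with the law $F/\nu$, and it suffices to take $\nu\le T/T_*$.

\subsection{Gain function, polar coordinates and wave packets}
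Set $L=10^4$.

\begin{lemma}\label{lemM}
There is $M\in C^1(\R)$, equal to $1$ on $(-\infty,0]$, such that for $x\ge0$
\[
M(x)\le m(x^2),\qquad0\le M'(x)\le\frac{2M(x)}{x+5L},\qquad I:=\int_0^\infty\frac{dx}{M(x)}<\infty .
\]
\end{lemma}
\begin{proof}
Let $k(x)=m(0)/m(x^2)$. Solve $H'=2(k-H)/(x+5L)$ with $H(0)=1$. Then $H(x)$ is an average of values of $k$ on $[0,x]$, so $H\ge k$ and $-2H/(x+5L)\le H'\le0$. Since $((x+5L)H)'=2k-H$, we have $\int_0^\infty H\le2\int_0^\infty k+5L$. Take $M=1/H$.
\end{proof}

Put $\ell(x)=1+\int_0^xM$. The lemma gives $M(x+2L)\le2M(x)$ for all $x\in\R$. For $x\ge0$ it gives $(xM)'\le3M$ and $x\le IM(x)$, whence
\begin{equation}\label{Ml}
\begin{gathered}
\max\{x,\tfrac13xM(x)\}\le\ell(x)-1\le xM(x),\\
\ell(x)\le CM(x)^2,\qquad M(x)\le(1+x)^2 .
\end{gathered}
\end{equation}
In particular, a bounded shift of the argument changes $M$ and $\ell$ by a bounded factor on $[-1/2,\infty)$.

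Let $\nu\le1$ and $A=1-\nu\Delta$, with Dirichlet conditions. We equip $H^{-1}(\Omega)$ with
\[
\la y,z\ra=(A^{-1}y,z),\qquad|y|=\la y,y\ra^{1/2}.
\]
For this product $A$ is self-adjoint with domain $H^1_0$, and $A\ge1$. Also $\la Ay,z\ra=(y,z)$ and $|y|\le\|y\|$. Let $S=\{u\in L^2:|u|=1\}$, \emph{with the topology of $L^2$}. For $u\in S$, the number $\|u\|^2=\la Au,u\ra\ge1$ plays the role of the frequency. We use this weak norm because it makes the frequency continuous on $L^2\setminus\{0\}$.

For $y\neq0$ write $u=y/|y|$ and $s=-\log|y|$. If $F(y)=|y|h$, then \eqref{nuloop} becomes
\begin{equation}\label{polar}
\dot u=-Au+h+\big(\|u\|^2-\la h,u\ra\big)u,\qquad\dot s=\|u\|^2-1-\la h,u\ra .
\end{equation}

\begin{lemma}[Wave packets]\label{lempack}
Let $B\subset\omega$ be a ball. If $\nu$ is small enough, then for every integer $n\ge0$ there is $\phi\in A\big(C_c^\infty(B)\big)$ such that
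\begin{equation}\label{pack}
|\phi|=1,\qquad|(A-\ell(n))\phi|\le\tfrac18M(n),\qquad\|(A-\ell(n))\phi\|\le M(n)\sqrt{\ell(n)} .
\end{equation}
\end{lemma}
\begin{proof}
Write $\ell=\ell(n)$. Fix a nonzero $\chi\in C_c^\infty(B)$, and let $\psi=\chi\cos(kx_1)$ with $\nu k^2=\ell-1$. Then $c\le\|\psi\|\le C$ uniformly in $k\ge0$, and
\[
e:=(A-\ell)\psi=\nu\big(2k\,\partial_1\chi\,\sin(kx_1)-\Delta\chi\,\cos(kx_1)\big).
\]
So $\|e\|\le C\sqrt{\nu\ell}$ and $\|Ae\|\le C\ell\sqrt{\nu\ell}$, and thus $|Ae|=(Ae,e)^{1/2}\le C\ell\sqrt\nu$. For small $\nu$ we have $|A\psi|^2=\ell\|\psi\|^2+(e,\psi)\ge c\ell$. The function $\phi=A\psi/|A\psi|$ therefore satisfies $|(A-\ell)\phi|\le C\sqrt{\nu\ell}$ and $\|(A-\ell)\phi\|\le C\ell\sqrt\nu$. We conclude with $\ell\le CM(n)^2$.
\end{proof}

Such packets are orthogonal for both scalar products when their balls are disjoint. Fix $4L+5$ disjoint balls in $\omega$, and fix $\nu_0$ so that the lemma applies to all of them. For $\nu\le\nu_0$ we choose two sequences $(\phi_n)_{n\ge0}$ and $(\tilde\phi_n)_{n\ge0}$ satisfying \eqref{pack}, as follows.
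\begin{itemize}
\item The packet $\phi_0=\tilde\phi_0$ has a ball of its own, and so has $\tilde\phi_1$.
\item The packets $\phi_n$, $n\ge1$, use $4L$ other balls cyclically.
\item The packets $\tilde\phi_n$, $n\ge2$, use the last three balls cyclically.
\end{itemize}
By \eqref{pack}, both $\|\phi_n\|^2$ and $\|\tilde\phi_n\|^2$ are within $M(n)/8$ of $\ell(n)$. In particular,
\begin{equation}\label{gap}
\|\tilde\phi_{n+1}\|^2-\|\tilde\phi_n\|^2\ge\tfrac12M(n).
\end{equation}

\subsection{Driving every direction down to $\phi_0$}
For $\sigma>0$ let
\[
\beta_\sigma=2\sum_{n\ge0}M(n)\,g\Big(\frac{n-\sigma}L\Big)\phi_n,\qquad p(\sigma)=\sigma^{-2}(1-\sigma)_+^3 .
\]
The sum has at most $4L$ nonzero terms, and they are mutually orthogonal. Hence
\begin{equation}\label{beta}
|\beta_\sigma|\le800M(\sigma),\qquad|\partial_\sigma\beta_\sigma|\le\tfrac14M(\sigma),\qquad\|\beta_\sigma\|\le CM(\sigma)\sqrt{\ell(\sigma)} .
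\end{equation}
With $\kappa=5-\|\phi_0\|^2\in[3,4]$, define on $S\times(0,\infty)$
\[
E(u,\sigma)=\|u\|^2-2\la u,\beta_\sigma\ra+p(\sigma)|u-\phi_0|^2+\kappa-\ell(\sigma).
\]
Then $\partial_\sigma E\le-M(\sigma)/2$, and
\begin{equation}\label{E0}
E(\phi_0,\sigma)=1-\ell(\sigma)\le-\sigma\qquad\text{for }\sigma\le L .
\end{equation}
If $u\ne\phi_0$, then $E(u,\sigma)\to+\infty$ as $\sigma\to0$. So $E(u,\cdot)$ has a unique zero $\sigma(u)$, which is a $C^1$ function of $u$. Setting $\sigma(\phi_0)=0$ makes $\sigma$ continuous on $S$, by \eqref{E0}. From now on, $\sigma$ means $\sigma(u)$.

Suppose that $0<\sigma\le1$, and let $z=u-\phi_0$. By \eqref{E0},
\[
\|z\|^2+p(\sigma)|z|^2=\ell(\sigma)-1-2\la A\phi_0-\beta_\sigma,z\ra\le2\sigma+C|z| .
\]
We use Young's inequality if $\sigma\le1/2$, and $|z|\le2$ otherwise, to obtain
\begin{equation}\label{near}
\|u-\phi_0\|^2\le C\sigma,\qquad|u-\phi_0|^2\le C\sigma^3\qquad(\sigma\le1).
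\end{equation}
Since $|p'(\sigma)|\le C\sigma^{-3}$, it follows from \eqref{Ml}, \eqref{beta} and \eqref{near} that, for all $u\neq\phi_0$,
\begin{equation}\label{freq}
|\partial_\sigma E|\le CM(\sigma),\qquad\big|\|u\|^2-\ell(\sigma)\big|\le CM(\sigma),\qquad c\,\ell(\sigma)\le\|u\|^2\le C\ell(\sigma).
\end{equation}
The last two estimates also hold at $u=\phi_0$.

For $u\in S\setminus\{\phi_0\}$ put
\[
b=\beta_\sigma+p(\sigma)\phi_0,\qquad\mu=\|u\|^2-\la u,b\ra .
\]
If in addition $u\in H^1_0$, put $G=Au-b-\mu u$, so that $\la G,u\ra=0$. The next lemma shows that the control $h=b$ leaves no direction at rest.

\begin{lemma}\label{lemG}
There is $c_0>0$, independent of $\nu$, such that $|G|\ge c_0\big(M(\sigma)+\sigma^{-1/2}\big)$.
\end{lemma}
\begin{proof}
From $E(u,\sigma)=0$ we get $\mu=\ell(\sigma)-\kappa+\la u,\beta_\sigma\ra-p(\sigma)(2-\la u,\phi_0\ra)$. Thus
\begin{equation}\label{mu}
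\mu\le\ell(\sigma)+804M(\sigma)-p(\sigma),\qquad\mu\ge\ell(\sigma)-804M(\sigma)\ \text{ if }\sigma\ge1 .
\end{equation}

\emph{Case $\mu\ge1$.} The first inequality in \eqref{mu} forces $\sigma\ge c$. Write $\mu=\ell(x)$ with $x\ge0$. Since $\ell'\ge M(\sigma)/2$ on $[\sigma-2L,\infty)$, \eqref{mu} gives $|x-\sigma|\le1608$. Let $n=\lceil x\rceil$. Then $|n-\sigma|\le L$, so $\la b,\phi_n\ra\ge2M(n)$. On the other hand, $|\ell(n)-\mu|\le M(n)$, so
\[
|\la(A-\mu)u,\phi_n\ra|\le|(A-\mu)\phi_n|\le\tfrac98M(n).
\]
Hence $|G|\ge M(n)/2\ge M(\sigma)/4$.

\emph{Case $\mu<1$.} By \eqref{mu} and \eqref{Ml}, $\sigma\le2412\le L$, so $M(\sigma)\le2$. On $S$, the function $E(\cdot,\sigma)$ differs by a constant from the quadratic function $v\mapsto\la(A-\mu)v,v\ra-2\la v,b\ra$, and $A-\mu\ge0$. With $z=u-\phi_0$, \eqref{E0} gives
\[
\sigma\le E(u,\sigma)-E(\phi_0,\sigma)=2\la G,z\ra-\la(A-\mu)z,z\ra\le2|G||z| .
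\]
We conclude with \eqref{near} if $\sigma\le1$, and with $|z|\le2$ if $\sigma\ge1$.
\end{proof}

For $h\in L^2$ let
\[
\Gamma(u,h)=\la G,Au-h\ra=|G|^2+\la G,b-h\ra .
\]
Differentiating $E(u,\sigma)=0$ along \eqref{polar}, we obtain
\begin{equation}\label{sigmadot}
\dot\sigma=-2\,\Gamma(u,h)/|\partial_\sigma E| .
\end{equation}
The function $\Gamma$ is affine in $h$, and $\Gamma(u,b)\ge c_0^2M(\sigma)^2$. Expanding it gives
\[
\Gamma(u,h)=\|u\|^2+\nu\|\nabla u\|^2-(u,h+b)-\mu\|u\|^2+\la b+\mu u,h\ra .
\]
We set $\Gamma=+\infty$ for $u\notin H^1_0$. Then $\Gamma$ is lower semicontinuous on $(S\setminus\{\phi_0\})\times L^2$.

\subsection{A curve from $\phi_0$ to infinite frequency}
Fix a smooth function $\alpha$ with $\alpha=0$ on $(-\infty,0]$, $\alpha'>0$ on $(0,3/2)$ and $\alpha=\pi/2$ on $[3/2,\infty)$. Put $\alpha_n(\theta)=\alpha(\theta-n)$ for $n\ge1$. Fix also a smooth function $\alpha_0$ with $\alpha_0(\theta)=\theta$ for $\theta\le1/2$, $\alpha_0'>0$ for $\theta<3/2$ and $\alpha_0=\pi/2$ on $[3/2,\infty)$. For $\theta>-1$ define
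\[
w(\theta)=\sum_{n\ge0}\sin\alpha_0\cdots\sin\alpha_{n-1}\cos\alpha_n\;\tilde\phi_n .
\]
At most three consecutive coefficients are nonzero, and they have $|n-\theta|<2$. So $w(\theta)\in S\cap C_c^\infty(\omega)$. For $\theta\le1/2$ we have $w=\cos\theta\,\phi_0+\sin\theta\,\tilde\phi_1$, and thus
\begin{equation}\label{plane}
w''=-w,\qquad\phi_0=\cos\theta\,w-\sin\theta\,w'\qquad(\theta\le1/2).
\end{equation}
For $\theta\ge-1/2$ and $|v|\le M(\theta)$, the control
\[
h^0(\theta,v)=(A-\|w\|^2)w+vw'
\]
moves $u$ along the curve at speed $v$. By \eqref{pack},
\begin{equation}\label{h0}
|h^0(\theta,v)|\le CM(\theta),\qquad\|h^0(\theta,v)\|\le CM(\theta)\sqrt{\ell(\theta)} .
\end{equation}

\begin{lemma}\label{lemw}
For $\theta\ge-1/2$ we have $|\sigma(w(\theta))-\theta|\le8$. If moreover $\theta\ne0$, then at $u=w(\theta)$
\begin{equation}\label{mono}
\operatorname{sgn}(\theta)\,\la G,w'\ra\ge c\min\{1,|\theta|\}\,M(\theta).
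\end{equation}
\end{lemma}
\begin{proof}
We have $\ell(\theta-3)\le\|w\|^2\le\ell(\theta+3)$. Also $\la w,\beta_x\ra=\cos\alpha_0\,\la\phi_0,\beta_x\ra\ge0$ for every $x>0$, with equality if $\theta\ge3/2$. Hence $E(w,\theta+8)<0$, and $E(w,\theta-3)>0$ if $\theta\ge4$. This proves the first claim.

Summation by parts gives
\[
\|w\|^2=\|\phi_0\|^2+\sum_{n\ge0}\big(\|\tilde\phi_{n+1}\|^2-\|\tilde\phi_n\|^2\big)\sin^2\alpha_0\cdots\sin^2\alpha_n .
\]
For $|\theta|\le1/2$, only the term $n=0$ is present. For $\theta\ge1/4$, all terms are nondecreasing. By \eqref{gap}, the one with $\theta-n\in[1/4,5/4)$ has derivative at least $cM(\theta)$. Thus
\begin{equation}\label{wmono}
\operatorname{sgn}(\theta)\,(\|w\|^2)'\ge c\min\{1,|\theta|\}\,M(\theta).
\end{equation}
Finally, $2\la G,w'\ra=(\|w\|^2)'-2\la b,\phi_0\ra(\cos\alpha_0)'$, and the last term has the sign of $\theta$ or vanishes.
\end{proof}

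By \eqref{wmono} and \eqref{plane}, $w$ is an immersion and $\|w(\theta)\|\to\infty$. It is injective, because $\|w\|$ increases strictly on $[0,\infty)$ and $\la w,\tilde\phi_1\ra<0$ exactly when $\theta<0$. Note also that $\la w,w'\ra=0$ and $\la w,w''\ra=-|w'|^2<0$. The implicit function theorem therefore provides a tubular neighbourhood. More precisely, there are an open set $\mathcal U\subset S$ containing $w([-1/2,\infty))$ and a smooth function $\theta:\mathcal U\to(-1,\infty)$ such that $\theta(w(\vartheta))=\vartheta$ for $\vartheta\ge-1/2$ and
\begin{equation}\label{tub}
\la u,w'\ra=0,\qquad\la u,w\ra>1/2,\qquad\la u,w''\ra<0\qquad(u\in\mathcal U).
\end{equation}
Here and below, $w,w',w''$ are evaluated at $\theta=\theta(u)$.

\subsection{A tube that can be travelled in both directions}
Let $\lambda(\theta)\ge1$ be a smooth function, to be chosen, and let $Q=Q_{\lambda(\theta)}$. Decompose $u\in\mathcal U$ as
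\[
u=\xi w+\zeta w'+z,\qquad(Qz,w)=(Qz,w')=0 .
\]
The quantities $\xi,\zeta,z$ depend smoothly on $u$. Define
\[
D=(Qz,z)^{1/2},\qquad r(u)=\max\big\{e^{3a\sqrt{\lambda(\theta)}}D,\,-10\,\theta\big\},\qquad\mathcal T=\{u\in\mathcal U:r(u)\le5\},
\]
and put $r=+\infty$ outside $\mathcal U$. For $|v|\le M(\theta)$ and $q\ge0$, consider the control
\[
h(u;v,q)=(A-\|w\|^2)(\xi w+\zeta w')+v\,(w'+\zeta w'')-\nu\lambda\,1_\omega Qz+q\,\phi_0 .
\]
It vanishes outside $\omega$ and is affine in $(v,q)$. The \emph{upward} and \emph{downward} controls are
\[
h_+=h(u;M(\theta),0),\qquad h_-=h(u;v_-,q_-),
\]
where
\[
v_-=-M(\theta)\max\{-1,\min\{1,\theta/\theta_1\}\},\qquad q_-=\eta(4\theta-1)\,p(\sigma).
\]
The control $h_-$ is defined for $u\ne\phi_0$.

The number $\theta_1$ is fixed as follows. By \eqref{beta} and \eqref{h0}, there is $C_2$ such that $|h^0(\theta,v)-\beta_x|+1\le C_2$ whenever $|\theta|\le1/10$, $|v|\le M(\theta)$ and $0<x\le1$. Choose $\sigma_1\le1$ with $c_0\sigma_1^{-1/2}\ge2C_2$. For $|\theta|\le1/2$, \eqref{E0} gives $E(w(\theta),\sigma_1)\le-\sigma_1+C(1+p(\sigma_1))\theta^2$. So there is $\theta_1\in(0,1/10]$, \emph{independent of $\nu$}, such that
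\begin{equation}\label{th1}
\sigma(w(\theta))<\sigma_1\qquad\text{for }|\theta|\le\theta_1 .
\end{equation}

\begin{lemma}\label{lemtube}
There is $c_1>0$, independent of $\nu$, and there is a choice of $\lambda(\cdot)$ for which the following hold.
\begin{itemize}
\item[1)] $\mathcal T$ is closed in $S$. On $\mathcal T$ we have $|\sigma-\theta|\le9$ and $\|h(u;v,0)-h^0(\theta,v)\|\le1$.
\item[2)] $\Gamma(u,h_-)\ge c_1M(\sigma)^2$ on $\mathcal T\setminus\{\phi_0\}$.
\item[3)] Let $u$ solve \eqref{polar}. At almost every time when $u\in\mathcal T$ and $h$ is a convex combination of $h_-$ and $h_+$, we have
\[
\dot r\le-1\ \text{ if }r\ge1,\qquad\dot\theta\ge\tfrac12M(\theta)\ \text{ if }h=h_+ .
\]
\end{itemize}
\end{lemma}
\begin{proof}
We denote by $K_\theta$ constants that may depend on $\nu$, are locally bounded in $\theta\in[-1/2,\infty)$, and do not depend on $\lambda(\cdot)$. ``For large $\lambda$'' means ``provided that $\lambda(\theta)\ge\lambda_*(\theta)$'', for some locally bounded function $\lambda_*$. We shall make finitely many such requests. We also require
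\begin{equation}\label{slow}
\lambda'=0\ \text{ for }\theta\le1,\qquad16a\,M(\theta)\,|\lambda'|\le\nu\lambda^{3/2}.
\end{equation}
These requirements are compatible. Indeed, we may assume that $\lambda_*$ is nondecreasing, and take $\lambda(\theta)^{-1/2}=\int_\theta^\infty k$. Here $k$ is smooth, zero on $(-1,1]$ and positive on $(1,\infty)$, with $k(x)\le\min\{\nu/(32aM(x)),\,e^{-x}\lambda_*(x)^{-1/2}\}$.

\emph{Step 1. Proof of 1).} Let $u\in\mathcal T$. Then $\theta\ge-1/2$ and $|z|\le\|z\|\le D\le5e^{-3a\sqrt\lambda}$. By \eqref{tub}, $|\zeta w'|\le|z|$, and $\xi=\la u-z,w\ra>0$ for large $\lambda$. Since $|u|=1$, we get $|\xi-1|+|\zeta|\le K_\theta D$. Together with $\|Qz\|\le e^{a\sqrt\lambda}D$, this yields
\begin{equation}\label{close}
\|u-w\|+\|h(u;v,0)-h^0(\theta,v)\|\le K_\theta\,\delta,\qquad\delta:=\lambda e^{-2a\sqrt\lambda}.
\end{equation}
For large $\lambda$, the right side is below any prescribed positive continuous function of $\theta$. By Lemma \ref{lemw} and the continuity of $\sigma$, the two estimates in 1) follow.

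Choose a continuous function $\delta_0$ with values in $(0,1]$ such that, for $\vartheta\ge-1/2$, the closed ball of $S$ with centre $w(\vartheta)$ and radius $\delta_0(\vartheta)$ lies in $\mathcal U$. For large $\lambda$ we have $\|u-w\|\le\delta_0(\theta)$ on $\mathcal T$. Let $u_j\in\mathcal T$ converge to $u$. The sequence $\theta(u_j)$ is bounded because $\|w\|\to\infty$. Passing to a subsequence shows that $u\in\mathcal U$, and hence $u\in\mathcal T$.

\emph{Step 2. Proof of 2).} First let $|\theta|\le\theta_1$. For large $\lambda$ we have $\sigma\le\sigma_1$, by \eqref{th1} and \eqref{close}. Since $q_-=p(\sigma)$ here, Lemma \ref{lemG} gives
\[
|h_--b|=|h(u;v_-,0)-\beta_\sigma|\le C_2\le|G|/2 .
\]
Thus $\Gamma(u,h_-)\ge|G|^2/2\ge c_0^2M(\sigma)^2/2$.

Now let $|\theta|\ge\theta_1$. At $u=w(\theta)$ we have $Aw-h_-=\|w\|^2w-v_-w'-q_-\phi_0$, and $q_-=0$ unless $\theta\le1/2$. By \eqref{plane} and Lemma \ref{lemw},
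\[
\Gamma(w,h_-)=(-v_-+q_-\sin\theta)\la G,w'\ra\ge c\,\theta_1M(\theta)^2\ge2c_1M(\sigma)^2
\]
for some $c_1\in(0,c_0^2/2]$ independent of $\nu$. By lower semicontinuity, the set
\[
\{(u,h):u\ne\phi_0,\ \Gamma(u,h)>c_1M(\sigma(u))^2\}
\]
is open. It contains the pairs $(w(\theta),h_-)$ just considered, which depend continuously on $\theta$ and do not depend on $\lambda$. By \eqref{close}, it contains $(u,h_-)$ for large $\lambda$.

\emph{Step 3. Proof of 3).} We have $h=h(u;v,q)$ with $|v|\le M(\theta)$ and $q\ge0$, and $q=0$ unless $\theta\le1/2$. Differentiate $\la u,w'\ra=0$, and use \eqref{polar}, \eqref{plane} and \eqref{close}:
\begin{equation}\label{thetadot}
\dot\theta=\frac{\la h,w'\ra-(u,w')}{-\la u,w''\ra}=v-\frac{q\sin\theta}{\la u,w\ra}+R,\qquad|R|\le K_\theta\delta .
\end{equation}
For large $\lambda$ we have $|R|\le1/2$, which gives the claim for $h=h_+$. If $-10\theta\ge1$, then $v=1$ and $\sin\theta<0$, so the derivative of $-10\theta$ is at most $-5$.

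It remains to treat the other term in the definition of $r$. Differentiating $D^2$ and using the orthogonality conditions, we find
\[
D\dot D=\tfrac12\lambda'\dot\theta\,(\partial_\lambda Q\,z,z)+\big(Qz,\dot u-\dot\theta\,\zeta w''\big).
\]
We have $(Qz,u)=D^2$, and $q\,(Qz,\phi_0)=0$ by \eqref{plane}. Hence, by \eqref{Q2},
\begin{align*}
(Qz,h-Au)&=-(Qz,Az)-\nu\lambda\|1_\omega Qz\|^2+v\zeta(Qz,w'')\\
&\le-\nu\lambda D^2+v\zeta(Qz,w'').
\end{align*}
With \eqref{polar} and \eqref{Q1}, this gives
\[
D\dot D\le\Big(-\nu\lambda+\|u\|^2-\la h,u\ra+\frac{5a|\lambda'\dot\theta|}{2\sqrt\lambda}\Big)D^2+(v-\dot\theta)\,\zeta\,(Qz,w'').
\]
For large $\lambda$ we have $q\la\phi_0,u\ra\ge0$, so $\|u\|^2-\la h,u\ra\le K_\theta$. The last term vanishes for $\theta\le1/2$, by \eqref{plane}. For $\theta>1/2$, \eqref{thetadot} bounds it by $K_\theta\,\delta\,e^{a\sqrt\lambda}D^2\le K_\theta D^2$. Wherever $\lambda'\ne0$ we have $q=0$, so $|\dot\theta|\le2M(\theta)$. Therefore, when $D>0$, \eqref{slow} gives
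\[
\frac d{dt}\log\big(e^{3a\sqrt\lambda}D\big)\le-\nu\lambda+K_\theta+\frac{8aM(\theta)|\lambda'|}{\sqrt\lambda}\le-\frac{\nu\lambda}2+K_\theta .
\]
The right side is at most $-1$ for large $\lambda$. This proves 3).
\end{proof}

\subsection{Finite time stabilization}
It remains to join the three controls $b$, $h_-$ and $h_+$. We also switch the control off when the frequency exceeds a ceiling that depends on the size of the state.

\begin{proof}[Proof of Proposition \ref{prop}]
\textbf{Control design.} Let $N_0\ge18$ and $c_2\in(0,1/50]$ be constants, chosen below independently of $\nu$. For $y\ne0$ put
\[
N=(N_0^2+c_2|s|)^{1/2},\qquad\rho=\sigma/N,
\]
and define
\begin{gather*}
h_{\rm in}=h_-+\eta(r-2)\,\eta(\rho-2)\,(h_+-h_-),\\
h=\eta(\rho-4)\Big[\eta(r-4)\,h_{\rm in}+\big(1-\eta(r-4)\big)\,b\Big],\\
F(y)=|y|\,h,\qquad F(0)=0 .
\end{gather*}
Terms with zero weight are omitted. In particular, $h=h_+$ whenever $u$ lies in a certain neighbourhood of $\phi_0$, which does not depend on $s$.

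\emph{Step 1. Regularity and size of $F$.} Since $\mathcal T$ is closed and contained in $\mathcal U$, the map $F$ is locally Lipschitz on $L^2\setminus\{0\}$. Clearly $F=1_\omega F$. By \eqref{near}, $p(\sigma)\le C_\nu$ wherever $b$ or $h_-$ has nonzero weight. Hence \eqref{beta}, \eqref{h0} and part 1) of Lemma \ref{lemtube} give
\begin{equation}\label{hsize}
\|h\|\le C_\nu M(\sigma)\sqrt{\ell(\sigma)},\qquad|h|\le CM(\sigma)\ \text{ if }\sigma\ge1 .
\end{equation}
Since $\|y\|=|y|\,\|u\|$, it follows from \eqref{freq} that
\begin{equation}\label{Fsize}
\|F(y)\|\le C_\nu M(\sigma)\|y\| .
\end{equation}

Suppose that $F(y)\ne0$. Then $\sigma\le5N$, so $1\le\|u\|^2\le C(1+|s|)^{3/2}$ by \eqref{freq} and \eqref{Ml}. As $\log\|y\|=\log\|u\|-s$, we get $|s|\le2\big|\log\|y\|\big|+C$. Thus $\sigma\le\big|\log\|y\|\big|^{1/2}+C$, and
\[
\|F(y)\|\le C_\nu\|y\|\,M\big(\big|\log\|y\|\big|^{1/2}\big)\le C_\nu\|y\|\,m\big(\big|\log\|y\|\big|\big).
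\]
Since $M(x)\le(1+x)^2$, the first inequality also shows that $F$ is regular.

\emph{Step 2. Stability.} From $|Au|\ge\la Au,u\ra=\|u\|^2$ we obtain $\nu\|\nabla y\|^2\ge(\|u\|^2-1)\|y\|^2$. Moreover $\|u\|^2\ge c\,\sigma M(\sigma)$, by \eqref{freq} and \eqref{Ml}. So \eqref{Fsize} gives
\[
\frac12\frac d{dt}\|y\|^2\le\big(1+(C_\nu-c\sigma)M(\sigma)\big)\|y\|^2\le C_\nu\|y\|^2 .
\]
Hence $\|y(t)\|\le e^{C_\nu t}\|y(0)\|$, and no solution leaves the origin. By Section \ref{s21}, it only remains to bound $t_*$ independently of $y(0)$ and $\nu$. All times below belong to $[0,t_*)$.

\emph{Step 3. Choice of the constants.} By \eqref{polar}, \eqref{freq} and \eqref{hsize}, $|\dot s-\ell(\sigma)|\le CM(\sigma)$ when $\sigma\ge1$. In view of \eqref{Ml}, we can fix $N_0$ such that
\[
\tfrac12\ell(\sigma)\le\dot s\le2\ell(\sigma)\qquad\text{whenever }\sigma\ge N_0/2 .
\]
This has two consequences. First,
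\begin{equation}\label{Ndot}
|\dot N|\le c_2\,\ell(\sigma)/N\le10\,c_2M(\sigma)\qquad\text{if }1/2\le\rho\le5 .
\end{equation}
Second, $\dot s\ge\ell(N/2)/2$ whenever $\rho\ge1/2$. So any time interval on which $\rho\ge1/2$ has length at most
\begin{equation}\label{T1}
T_1:=\int_\R\frac{2\,ds}{\ell(N/2)}=\frac{32}{c_2}\int_{N_0/2}^\infty\frac{x\,dx}{\ell(x)}\le\frac{96\,I}{c_2}.
\end{equation}

Next, suppose that $\rho\le4$, and that $r\ge3$ or $\rho\ge3$. Then $h$ is a convex combination of $b$ and $h_-$. By \eqref{sigmadot}, \eqref{freq}, Lemma \ref{lemG} and part 2) of Lemma \ref{lemtube},
\begin{equation}\label{down}
\dot\sigma\le-c_3M(\sigma),
\end{equation}
where $c_3>0$ does not depend on $\nu$ or $c_2$. We fix $c_2=\min\{1,c_3\}/50$.

\emph{Step 4. Passing below the ceiling.} If $3\le\rho\le4$, then \eqref{Ndot} and \eqref{down} give
\[
N\dot\rho=\dot\sigma-\rho\dot N\le(40c_2-c_3)M(\sigma)<0 .
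\]
So the condition $\rho\le3$ persists once it is satisfied. By \eqref{T1}, it holds for all $t\ge T_1$.

\emph{Step 5. Descent into the tube.} From then on, \eqref{down} holds as long as $r\ge3$. This lasts for a time at most $I/c_3$. When $r\le4$ we have $h=h_{\rm in}$, so part 3) of Lemma \ref{lemtube} applies. Hence $r\le2$ for all $t\ge T_2:=T_1+I/c_3+1$.

\emph{Step 6. Ascent.} Let $t\ge T_2$. If $\theta\le3N/2$, then $\sigma\le\theta+9\le2N$. In this case $h=h_+$, and so $\dot\theta\ge M(\theta)/2$. Consequently the inequality $\theta<N$ can hold without interruption for a time at most $2\int_{-1/2}^\infty d\theta/M=2I+1$.

If $N\le\theta\le3N/2$, then $1/2\le\rho\le2$, and \eqref{Ndot} gives
\[
|\dot N|\le20\,c_2M(\theta)<\tfrac12M(\theta)\le\dot\theta .
\]
So the condition $\theta\ge N$ persists once it is satisfied. It implies $\rho\ge1/2$, which by \eqref{T1} lasts for a time at most $T_1$. We conclude that
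\[
t_*\le T_*:=T_2+2I+1+T_1 ,
\]
and $T_*$ depends neither on $y(0)$ nor on $\nu$. This proves Proposition \ref{prop}, and with it Theorem \ref{thm2}.
\end{proof}

\end{document}
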